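\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\meff}{|\langle m\rangle|}

\begin{document}

\title{Neutrino Masses, $\beta\beta_{0\nu}$-Decay and Lepton Flavour Violation
in the SUSY $SU(5)\times T'$ Model with the Complete Dirac Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SUSY $SU(5)\times T'$ model of Chen and Mahanthappa has been regarded as
excluded since the measurement of $\theta_{13}$. Its symmetries allow, however,
a leading order contraction in the neutrino Yukawa operator which has been
omitted so far. We show that with this term, and with no new field, the lepton
sector agrees with the 2026 oscillation data. We solve the resulting see-saw
exactly and obtain a necessary and sufficient sum rule for the neutrino masses.
For the favoured sign of $\sin\delta$ we prove that it has exactly one solution
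with $\sum m_i<0.11$ eV. This solution has normal ordering,
$m_1\simeq(0.9-1.5)$ meV and $\meff\simeq(2.8-4.4)$ meV. The ratios of the
$\mu\to e+\gamma$, $\tau\to e+\gamma$ and $\tau\to\mu+\gamma$ rates are
obtained in closed form.
\end{abstract}

\maketitle

\section{Introduction}

A theory of flavour should explain why the leptons mix so differently from the
quarks, and it should predict the neutrino properties that are still unknown.
The data it has to face are now precise. We use the standard parametrisation of
the PMNS matrix $U$, with $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$
and Dirac phase $\delta$. The global analysis \cite{NuFit}, which includes the
JUNO results \cite{JUNO}, gives for normal ordering (variant ``ATM-IC23'')
\be
\begin{gathered}
s^2_{12}=0.3039^{+0.0054}_{-0.0055},\quad
s^2_{13}=0.02240^{+0.00052}_{-0.00057},\quad
s^2_{23}=0.480^{+0.076}_{-0.015},\quad
\delta=(207^{+24}_{-38})^\circ,\\
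\Delta m^2_{21}=(7.451\pm0.07)\times10^{-5}~{\rm eV}^2,\quad
\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}~{\rm eV}^2 .
\end{gathered}
\label{data}
\ee
At $3\sigma$ one has $0.441\le s^2_{23}\le0.581$. The analysis \cite{Bari}
finds, at $2\sigma$, $0.456\le s_{23}^2\le0.559$ and
$166^\circ\le\delta\le296^\circ$. Both favour $\sin\delta<0$, though weakly.

In the SUSY $SU(5)\times T'$ model of \cite{CM07,CM09}, the neutrino sector
gives tri-bimaximal (TBM) mixing \cite{HPS},
\be
U_{TBM}=\begin{pmatrix}
\sqrt{2/3}&\sqrt{1/3}&0\\
-\sqrt{1/6}&\sqrt{1/3}&-\sqrt{1/2}\\
-\sqrt{1/6}&\sqrt{1/3}&\sqrt{1/2}\end{pmatrix},
\ee
and the charged leptons supply a small complex rotation. Chen, Mahanthappa,
Meroni and Petcov \cite{CMMP} worked out the predictions of its see-saw version.
They found normal ordering with $m_1=1.14$ meV, an effective Majorana mass
$\meff=3.4$ meV in neutrinoless double beta ($\beta\beta_{0\nu}$-) decay, and
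definite ratios of the lepton flavour violating (LFV) radiative decay rates.
These predictions come with $s_{13}=0.058$, which is excluded.

Two remedies within $SU(5)\times T'$ are closest to the present work. In
\cite{MPS} the charged fermion sector was rebuilt. That model predicts
$\delta\simeq84^\circ$, now outside the $3\sigma$ ranges of \cite{NuFit,Bari}.
In \cite{CHMW} a flavon $\eta''$ was added to the neutrino sector. It produces a
real 1-3 rotation and leads to $\delta\simeq(195-200)^\circ$ and
$s_{23}^2\simeq0.57$, the latter outside the $2\sigma$ range of \cite{Bari}.

We show that no additional field is needed. The lepton doublets and the
right-handed (RH) neutrinos are different $T'$ triplets, so their product
contains an antisymmetric triplet as well as a symmetric one. Only the
symmetric one appears in \cite{CMMP,CHMW,MMP}. The idea that the antisymmetric
product can generate $\theta_{13}$ is due to earlier work: it was used for Dirac
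neutrinos with $A_4$ symmetry in \cite{MRZ}, and related Dirac operators appear
in the type III see-saw model of \cite{AKO}. What is new here is the exact
solution of the $SU(5)\times T'$ see-saw with this term, for any size and phase
of its coupling, and the predictions that follow. In particular, an imaginary
coupling gives a model with as many neutrino parameters as \cite{CHMW} and one
field fewer, whose predictions all lie within the $2\sigma$ ranges of
\cite{Bari}.

Section II contains the mass matrices and the lepton mixing. In Section III we
derive the mass sum rule, classify its solutions and obtain $\meff$. Section IV
treats the LFV decays, and Section V concludes.

\section{The $SU(5)\times T'$ Model}

We keep the fields, charges and vacuum alignment of \cite{CMMP}. Those which
enter the neutrino superpotential are listed in Table~\ref{charges}.

\begin{table}[h]
\begin{tabular}{|c|ccc|ccccc|}\hline
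&$\overline F$&$N$&$H_5$&$\zeta$&$\zeta'$&$\xi$&$\eta$&$S$\\ \hline
$SU(5)$&$\overline5$&1&5&1&1&1&1&1\\
$T'$&3&3&1&$1''$&$1'$&3&1&1\\
$Z_{12}$&5&7&2&9&3&10&10&10\\
$Z'_{12}$&8&5&10&2&11&0&0&2\\ \hline
\end{tabular}
\caption{Fields of the neutrino sector. The Abelian charges are additive
modulo 12.\label{charges}}
\end{table}

In the $T'$ product $3\otimes3=1\oplus1'\oplus1''\oplus3_S\oplus3_A$ one has
\cite{FHLM}
\be
\begin{aligned}
(\alpha\beta)_1&=\alpha_1\beta_1+\alpha_2\beta_3+\alpha_3\beta_2,\\
(\alpha\beta)_{3_S}&\propto(2\alpha_1\beta_1-\alpha_2\beta_3-\alpha_3\beta_2,\;
2\alpha_3\beta_3-\alpha_1\beta_2-\alpha_2\beta_1,\;
2\alpha_2\beta_2-\alpha_1\beta_3-\alpha_3\beta_1),\\
(\alpha\beta)_{3_A}&\propto(\alpha_2\beta_3-\alpha_3\beta_2,\;
\alpha_1\beta_2-\alpha_2\beta_1,\;\alpha_3\beta_1-\alpha_1\beta_3).
\end{aligned}
\ee
Since $\zeta\zeta'$ is a $T'$ invariant, the superpotential is
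\be
\mathcal W_\nu=\lambda_1NNS+\frac{H_5\zeta\zeta'}{\Lambda^3}
\Big[\lambda_2(\overline FN)_{3_S}\,\xi+\lambda_2'(\overline FN)_{3_A}\,\xi
+\lambda_3(\overline FN)_1\,\eta\Big].
\label{W}
\ee
The $\lambda_2'$ term contains the same fields as the $\lambda_2$ term. It
therefore has the same order in $1/\Lambda$, and no Abelian symmetry can forbid
one without the other. As in \cite{CMMP}, we absorb the phases of
$\lambda_{1,2,3}$ in the flavons and take the vacuum expectation values to be
real. The phase of $\lambda_2'$ cannot then be removed, and we leave it free.
With $\langle\xi\rangle\propto(1,1,1)$ we get
\be
M_{RR}=M\,P,\qquad
M_D=\sqrt M\Big(zP+\frac x3X_S+\frac b{\sqrt3}X_A\Big),
\label{MD}
\ee
\be
P=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\quad
X_S=\begin{pmatrix}2&-1&-1\\-1&2&-1\\-1&-1&2\end{pmatrix},\quad
X_A=\begin{pmatrix}0&-1&1\\1&0&-1\\-1&1&0\end{pmatrix}.
\ee
Here $x$ is real, $z>0$ by a choice of overall sign, and
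$b=b_r+ib_i$ is proportional to $\lambda_2'$. The three heavy neutrinos have the
common mass $M$. The model of \cite{CMMP} is the case $b=0$.

Dropping an overall sign, the light neutrino mass matrix is
$M_\nu=M_DM_{RR}^{-1}M_D^T$. In the TBM basis $P={\rm diag}(1,1,-1)$, and the
vector $(1,1,1)$ decouples with mass
\be
m_2=z^2 .
\ee
The 1-3 blocks of $M_D/\sqrt M$ and of $M_\nu$ are, respectively,
\be
B=\begin{pmatrix}x+z&b\\-b&x-z\end{pmatrix},\qquad
\mathcal N=B\sigma_3B^T=
\begin{pmatrix}(x+z)^2-b^2&-2xb\\-2xb&b^2-(x-z)^2\end{pmatrix}.
\label{N}
\ee
We write the eigenvector of $\mathcal N\mathcal N^\dagger$ with eigenvalue
$m_3^2$ as $(e^{i\sigma}\sin\theta,\cos\theta)$ and introduce the unit vector
\be
(n_1,n_2,n_3)=(\sin2\theta\cos\sigma,\;\sin2\theta\sin\sigma,\;\cos2\theta).
\ee

The charged lepton mass matrix is taken over unchanged. In the R-L convention
\cite{MMP} it reads
\be
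M_e\propto\begin{pmatrix}0&-(1-i)p&p\\(1+i)p&-3p'&p\\0&0&1\end{pmatrix},
\label{Me}
\ee
with real $p\sim3\times10^{-3}$ and $p'\sim-2\times10^{-2}$. Up to angles of
order $10^{-4}$, which we neglect, $M_e^\dagger M_e$ is diagonalised by
\be
U_e=\begin{pmatrix}c_e&s_e&0\\-s_ee^{i\varphi}&c_ee^{i\varphi}&0\\0&0&1
\end{pmatrix},\qquad\varphi=\frac\pi4 .
\ee
The phase follows from $(M_e^\dagger M_e)_{12}\propto-(1-i)pp'$. In the 1-2
block, $(M_e^\dagger M_e)_{11}$ equals the modulus of the determinant of $M_e$.
Thus $c_e^2m_e^2+s_e^2m_\mu^2=m_em_\mu$, or $s_e^2=m_e/(m_e+m_\mu)$. The running
mass ratio $m_e/m_\mu=4.737\times10^{-3}$ \cite{AM} gives $s_e=0.0687$. The
older fit of \cite{CM09,CHMW} used $s_e=0.0823$, and we will check that the
difference is unimportant. We define $k=s_ec_e/\sqrt2$.

The PMNS matrix is $U=U_e^\dagger V$, up to the Majorana phases. The second
column of $V$ is $(1,1,1)/\sqrt3$, and its third column is
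\be
\Big(\sqrt{\tfrac23}\,e^{i\sigma}\sin\theta,\;
-\tfrac{\cos\theta}{\sqrt2}-\tfrac{e^{i\sigma}\sin\theta}{\sqrt6},\;
\tfrac{\cos\theta}{\sqrt2}-\tfrac{e^{i\sigma}\sin\theta}{\sqrt6}\Big).
\ee
The decoupled state has electron content $(1-2k)/3\simeq0.30$, so it must indeed
be $\nu_2$. This gives
\be
3s_{12}^2c_{13}^2=1-2k=1-\frac{\sqrt{2m_em_\mu}}{m_e+m_\mu},
\qquad s_{12}^2=0.308,
\label{solar}
\ee
for all $x,z,b$, in agreement with eq.~(\ref{data}). The opposite sign of $pp'$
would give $0.374$ and is excluded. That $\theta_{12}$ is insensitive to the 1-3
rotation was observed in \cite{CHMW}; see also \cite{CKL}. From $|U_{e3}|^2$,
$|U_{\tau3}|^2$ and $J_{CP}={\rm Im}(U_{e2}U_{\mu3}U^*_{e3}U^*_{\mu2})$ we find,
with $u=1-n_3$,
\begin{align}
3s_{13}^2&=\tfrac32s_e^2+\big(c_e^2-\tfrac12s_e^2+k\big)u
+\sqrt3\big[(k+\tfrac12s_e^2)n_1-kn_2\big],\label{t13}\\
2c_{23}^2c_{13}^2&=1-\frac u3-\frac{n_1}{\sqrt3},\label{t23}\\
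6\sqrt3\,J_{CP}&=(c_e^2-s_e^2)\,n_2-k(\sqrt3\,n_3+n_1).\label{J}
\end{align}
The equality $|U_{\tau2}|^2=1/3$ is the known sum rule \cite{MPRS}
\be
\cos\delta=\frac{1/3-c_{12}^2s_{23}^2-s_{12}^2c_{23}^2s_{13}^2}
{2s_{12}c_{12}s_{23}c_{23}s_{13}} .
\label{cosd}
\ee

Equations (\ref{t13}) and (\ref{t23}) define two planes. For given $\theta_{13}$
and $\theta_{23}$ they meet the unit sphere in at most two points, which differ
by the sign of $\sin\delta$. At the best fit value of $\theta_{13}$ these points
exist for $s_{23}^2\le0.576$. We take the one with $\sin\delta\le0$. As
$\theta_{23}$ varies it moves along an arc of the circle (\ref{t13}), and on
this arc $n_3$ is smallest at an end. The ends $s_{23}^2=0.44$ and $0.576$ give
$n_3=0.946$ and $0.958$. Hence
\be
n_3\ge0.94 .
\label{n3}
\ee

As in \cite{CMMP,CHMW}, we neglect operators of higher order in $1/\Lambda$,
K\"ahler corrections \cite{Kahler} and the running of $M_\nu$. The usual
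estimate of the last effect is $10^{-5}(1+\tan^2\beta)$ for a hierarchical
spectrum. We do not refit the quark sector. Its published fit \cite{CHMW} has a
CKM angle $\gamma=45.6^\circ$, well below the measured value. This problem is
inherited from the original model and is not addressed here; the up-type quark
mass matrix enters none of our results.

\section{Neutrino Masses, Spectrum and the $\beta\beta_{0\nu}$-Decay Effective
Majorana Mass}

\subsection{The Sum Rule}

The four real parameters $x,z,b_r,b_i$ determine the five quantities
$m_1,m_2,m_3,\theta,\sigma$, which must therefore obey one relation. Let
\be
\rho=\frac{m_3+m_1}2,\qquad d=\frac{m_3-m_1}2\neq0,\qquad
\kappa=\frac{2m_2n_1}d ,
\ee
and let $w$ be the root in $(0,1]$ of
\be
(1-w)\Big(1+\frac{\kappa^2}{w^2}\Big)=n_2^2 .
\label{w}
\ee
The left-hand side is strictly decreasing, so this root is unique for $n_2^2<1$.
We show that {\it a set of masses with $m_2>0$, together with a vector $\vec n$
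with $n_2^2<1$, is realised in the model if and only if}
\be
F\equiv\frac{d^2w}{4m_2}+\frac{m_2}w-\frac{m_2\rho^2n_1^2}{d^2w^2}
-\epsilon\,\frac{\rho\,n_3}{\sqrt w}=0
\label{SR}
\ee
{\it for $\epsilon=+1$ or $\epsilon=-1$. The parameters are then}
\be
z=\sqrt{m_2},\quad x=-\frac{\epsilon\,d\sqrt w}{2z},\quad
b_r=-\frac{z\rho\,n_1}{d\,w},\quad
b_i=-\epsilon\,{\rm sgn}(n_2)\,z\sqrt{\frac{1-w}w}\,.
\label{inv}
\ee
This statement does not depend on the charged lepton sector.

Set $D=x^2+z^2+|b|^2$. From eq.~(\ref{N}),
\be
m_1m_3=|x^2+b^2-z^2|^2,\qquad
m_1^2+m_3^2=|(x+z)^2-b^2|^2+|(x-z)^2-b^2|^2+8x^2|b|^2 .
\ee
Subtracting and adding $2m_1m_3$ we obtain
\be
d^2=4x^2(z^2+b_i^2),\qquad\rho^2=D^2-4z^2b_r^2 .
\label{drho}
\ee
The spectral decomposition of $\mathcal N\mathcal N^\dagger$ shows that its
off-diagonal element is $2\rho d\,(n_1+in_2)$ and that the difference of its
diagonal elements is $-4\rho d\,n_3$. Evaluating the same quantities with
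eq.~(\ref{N}) gives
\be
\rho d\,n_1=-4x^2z\,b_r,\qquad
\rho d\,n_2=2x\,b_iD,\qquad
\rho d\,n_3=-2xz\,(x^2+z^2-b_r^2+b_i^2).
\label{bloch}
\ee

Given the parameters, define $w=z^2/(z^2+b_i^2)$. The first of
eqs.~(\ref{drho}) gives $x$ as in eq.~(\ref{inv}), with some sign $\epsilon$, and
the first of eqs.~(\ref{bloch}) gives $b_r$. Then $4z^2b_r^2=\rho^2\kappa^2/w^2$,
and so $D^2=\rho^2(1+\kappa^2/w^2)$. The second of eqs.~(\ref{bloch}) now fixes
the sign of $b_i$, and its square is eq.~(\ref{w}). The third becomes
\be
\frac{\epsilon\rho\,n_3}{\sqrt w}=x^2+\frac{m_2}w-b_r^2 ,
\label{third}
\ee
which is eq.~(\ref{SR}).

Conversely, suppose that eqs.~(\ref{w}) and (\ref{SR}) hold, and define the
parameters by eq.~(\ref{inv}). Then eq.~(\ref{third}) holds,
$D=x^2+m_2/w+b_r^2$, and $4x^2b_r^2=\rho^2n_1^2/w$. It follows that
\be
D^2-4z^2b_r^2=\frac{\rho^2(n_3^2+n_1^2)}w+4m_2b_r^2\,\frac{1-w}w
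=\frac{\rho^2}w\Big[1-n_2^2+\frac{(1-w)\kappa^2}{w^2}\Big]=\rho^2 .
\ee
Thus both of eqs.~(\ref{drho}) hold. Reversing the steps above gives
eqs.~(\ref{bloch}), so $\mathcal N$ has the prescribed masses and eigenvectors.

Two three-parameter cases are especially simple. For real $b$ we have $n_2=0$
and $w=1$, and completing the square in eq.~(\ref{SR}) gives
\be
(m_3-m_1)^2=4m_2\big[\epsilon\,(m_1+m_3)\cos2\theta\pm2\sqrt{m_1m_3}\big].
\label{real}
\ee
The mixing matrix then has the form found in \cite{CHMW}, while the relation
between the masses is different. For imaginary $b$ the neutrino sector has the
$\mu$-$\tau$ reflection symmetry \cite{HS}, $M_D^*=PM_DP$. In this case $n_1=0$
and $w=n_3^2$, and for $n_3>0$ we get
\be
\big|\sqrt{m_3}\mp\sqrt{m_1}\big|\cos2\theta=2\sqrt{m_2}\,.
\label{imag}
\ee
At $\theta=0$ both reduce to the square root sum rule obeyed by the masses of
\cite{CMMP}. Sum rules of that angle-independent type are surveyed in
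\cite{KMS}.

\subsection{The Spectrum}

We assume eq.~(\ref{n3}) and $|\Delta m^2_{31}|\ge2.38\times10^{-3}$ eV$^2$. For
normal ordering we also assume
$0.028\le r\equiv\Delta m^2_{21}/\Delta m^2_{31}\le0.032$. These intervals
contain the $3\sigma$ ranges of \cite{NuFit}. We prove that {\it for given
$\vec n$, $\Delta m^2_{21}$ and $\Delta m^2_{31}>0$ there is exactly one solution
with $\sum m_i<0.11$ eV, and it has $\epsilon=+1$ and $0<m_1<0.1\,m_3$. For
inverted ordering there is no such solution.}

Equation (\ref{w}) implies $1\ge w\ge1-n_2^2=n_1^2+n_3^2\ge0.8836$. Hence
$T=n_1^2/w$ and $C=n_3/\sqrt w$ satisfy $T\le0.1164$ and $C^2+T\le1$. We set
$\tau=|d|/\rho$, multiply eq.~(\ref{SR}) by $w/m_2$ and drop its first term,
which is positive:
\be
\frac T{\tau^2}>1-\epsilon\,\frac{\rho\,n_3\sqrt w}{m_2}\,.
\label{ineq}
\ee

(i) {\it Inverted ordering.} Here $m_2>m_1=\rho(1+\tau)$, so eq.~(\ref{ineq})
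gives $\tau^3/(1+\tau)<0.1164$ for either $\epsilon$. Thus $\tau<0.57$ and
$m_3>0.27m_1$. It follows that $m_1>0.0506$ eV and $\sum m_i>2.27m_1>0.11$ eV.

(ii) {\it Normal ordering, $\epsilon=-1$.} Let $q=m_1/m_3$. Equation
(\ref{ineq}) gives $\tau^2<0.1164$, and so $q>0.49$. Any spectrum with $q>0.49$
has $m_3>0.0559$ eV and $\sum m_i>1.98m_3>0.11$ eV.

(iii) {\it Normal ordering, $\epsilon=+1$, $q\ge0.1$.} By the last remark we
need only consider $q\le0.5$. In units of $m_3$ we have
$m_2=\mu\equiv\sqrt{r+(1-r)q^2}$ and
\be
F=\frac{(1-q)^2w}{16\mu}+\frac\mu w-\frac{\mu\,n_1^2(1+q)^2}{(1-q)^2w^2}
-\frac{(1+q)n_3}{2\sqrt w}\,.
\label{Fq}
\ee
For $q\ge0.1$ one has $\mu>0.194$, and therefore
\be
F<\frac{(1-q)^2}{16\times0.194}+\frac{\sqrt{0.032+0.968q^2}}{0.8836}-0.47(1+q).
\ee
The right-hand side is convex in $q$. It equals $-0.025$ at $q=0.1$ and $-0.032$
at $q=0.5$. Hence $F<0$ on the whole interval.

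(iv) {\it Normal ordering, $\epsilon=+1$, $0\le q\le0.1$.} At $q=0$ put
$Y=\mu/w$, which is below $0.21$. Using $C\le1-T/2$ we find
\be
F(0)=\frac1{16Y}+Y-YT-\frac C2\ge\frac{(1/4-Y)^2}Y+T\Big(\frac14-Y\Big)>0 .
\ee
Since $F(0.1)<0$, a root with $q>0$ exists. To see that it is unique, note that
$0.167<\mu<0.2042$ and $0\le d\mu/dq<0.516$ on this interval. From
eq.~(\ref{Fq}),
\be
\begin{aligned}
\frac{\partial F}{\partial q}&\le-\frac{(1-q)w}{8\mu}+\frac1w\frac{d\mu}{dq}
-\frac{n_3}2<-0.37,\\
\frac{\partial F}{\partial w}&\le\frac1{16\mu}
+\frac{2\mu n_1^2(1+q)^2}{(1-q)^2w^3}+\frac{1+q}{4w^{3/2}}<0.81 .
\end{aligned}
\ee
Moreover $\kappa^2=16\mu^2n_1^2/(1-q)^2<0.096$ and $0\le d\kappa^2/dq<0.81$.
Differentiating eq.~(\ref{w}) then gives
\be
0\le\frac{dw}{dq}\le\frac{1-w}{w^2}\,\frac{d\kappa^2}{dq}<0.13 .
\ee
Therefore $dF/dq<-0.26$, and the root is unique. It has
$\sum m_i<1.31\,m_3\simeq0.066$ eV. This completes the proof.

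In $\Lambda$CDM the bound $\sum m_i<0.064$ eV \cite{DESI} removes all the other
solutions. With evolving dark energy the bound relaxes to about $0.16$ eV, and
cosmology alone does not exclude them.

\subsection{The Effective Majorana Mass}

The matrices in eq.~(\ref{MD}) satisfy
\be
X_S^2=3X_S,\quad X_A^2=-X_S,\quad X_SX_A=X_AX_S=3X_A,\quad
PX_S=X_SP,\quad PX_A=-X_AP .
\label{alg}
\ee
With $L=(x^2-b^2)/3$ they give
\be
M_\nu=z^2P+L\,X_SP+\frac{2xz}3X_S+\frac{2xb}{\sqrt3}X_AP .
\ee
The effective mass is $\meff=|(U_e^\dagger M_\nu U_e^*)_{11}|$, that is,
\be
\begin{split}
\meff=\Big|\,c_e^2\Big(z^2+2L+\frac{4xz}3\Big)
&+2k(1-i)\Big(L+\frac{2xz}3-\frac{2xb}{\sqrt3}\Big)\\
&+is_e^2\Big(L-\frac{4xz}3+\frac{2xb}{\sqrt3}\Big)\Big| .
\end{split}
\label{meff}
\ee
By eq.~(\ref{inv}) it contains no unknown Majorana phase.

Table~\ref{res} gives the predictions for the best fit values of $s_{13}^2$,
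$\Delta m^2_{21}$ and $\Delta m^2_{31}$. Each row is a direct evaluation of the
formulas above. One solves eqs.~(\ref{t13}) and (\ref{t23}) for $\vec n$, solves
eqs.~(\ref{w}) and (\ref{SR}) for $w$ and $m_1$, and then uses eq.~(\ref{inv}).
Linearising eq.~(\ref{imag}) shows that the $1\sigma$ errors of the inputs move
$m_1$ by about $0.04$ meV.

\begin{table}[h]
\begin{tabular}{lrrcccccccc}\hline\hline
$s_{23}^2$&$n_1$&$n_2$&$w$&$\delta$&$m_1$&$\sum m_i$&$\meff$&
$|H_{e\mu}|^2$&$R(21/31)$&$R(21/32)$\\ \hline
0.44&$-0.1953$&$-0.2570$&0.9354&$291^\circ$&1.08&59.9&4.17&32.6&1.36&0.070\\
0.48&$-0.0520$&$-0.2750$&0.9245&$268^\circ$&0.92&59.7&4.35&28.2&0.86&0.061\\
0.495 (I)&0&$-0.2668$&0.9288&$260^\circ$&0.93&59.8&4.31&25.6&0.73&0.056\\
0.52&0.0883&$-0.2329$&0.9460&$244^\circ$&1.06&59.9&4.09&20.2&0.54&0.044\\
0.55&0.1910&$-0.1482$&0.9785&$223^\circ$&1.33&60.2&3.54&12.2&0.31&0.026\\
0.573 (R)&0.2639&0&1&$196^\circ$&1.54&60.5&2.78&5.3&0.14&0.011\\ \hline
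0.48&$-0.0490$&$-0.2568$&0.9341&$265^\circ$&0.97&59.8&4.34&27.1&0.81&0.059\\
\hline\hline
\end{tabular}
\caption{Predictions for $\sin\delta<0$. Masses are in meV and $|H_{e\mu}|^2$
(Section IV) is in meV$^2$. Rows (I) and (R) have imaginary and real $b$; in them
$\theta_{23}$ is also predicted. The first six rows use $s_e=0.0687$
($s_{12}^2=0.308$), and the last uses $s_e=0.0823$
($s_{12}^2=0.301$).\label{res}}
\end{table}

For example, the row $s_{23}^2=0.55$ corresponds to
\be
x=-4.086,\qquad z=2.955,\qquad b=-0.608+0.439\,i
\ee
in units of meV$^{1/2}$, so that $|b/x|=0.18$. At this point each of the six
oscillation parameters lies in its $1\sigma$ interval in eq.~(\ref{data}). This
is a comparison with one-dimensional intervals; we have not performed a $\chi^2$
fit. Row (I) has only three neutrino parameters, and it predicts
$s_{23}^2=0.495$ and $\delta=260^\circ$.

\section{The LFV Decays $\ell_i\to\ell_j+\gamma$}

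\subsection{The Rates in the SUSY See-Saw}

We assume, as in \cite{CMMP}, universal soft terms at a scale $M_X>M$. Running
from $M_X$ to $M$ generates off-diagonal slepton masses \cite{BM}. For
degenerate heavy neutrinos the leading-log result is \cite{Hisano,PPTY}
\be
\frac{BR(\ell_i\to\ell_j\gamma)}{BR(\ell_i\to\ell_j\nu\bar\nu)}\simeq
\frac{\alpha^3}{G_F^2m_S^8}\Big(\frac{3m_0^2+A_0^2}{8\pi^2}\Big)^2
\big|(Y_\nu Y_\nu^\dagger)_{ij}\big|^2\ln^2\frac{M_X}M\,\tan^2\beta .
\label{BR}
\ee
Here $m_0$ and $A_0$ are the universal scalar mass and trilinear coupling, $m_S$
is an effective superpartner mass, and $Y_\nu$ is the neutrino Yukawa matrix in
the charged lepton mass basis. The SUSY parameters and both high scales cancel
in the double ratios
\be
R(21/31)=\frac{BR(\mu\to e\gamma)\,BR(\tau\to e\nu\bar\nu)}{BR(\tau\to e\gamma)},
\qquad
R(21/32)=\frac{BR(\mu\to e\gamma)\,BR(\tau\to\mu\nu\bar\nu)}
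{BR(\tau\to\mu\gamma)} .
\ee

\subsection{Predictions of the Model}

We write $Y_\nu Y_\nu^\dagger=(M/v_u^2)H$, where $H=U_e^\dagger hU_e$ and
$h=M_DM_D^\dagger/M$. With $K=(x^2+|b|^2)/3$, eq.~(\ref{alg}) gives
\be
h=z^2+KX_S+\frac{2xz}3X_SP+\frac2{\sqrt3}\big(zb_r\,X_AP+ixb_i\,X_A\big).
\ee
The elements we need are
\be
\begin{gathered}
h_{12,13}=-K-\frac{2xz}3\pm\frac2{\sqrt3}(zb_r-ixb_i),\\
h_{23}=-K+\frac{4xz}3-\frac{2i}{\sqrt3}\,xb_i,\qquad
h_{11}-h_{22}=2xz+\frac2{\sqrt3}\,zb_r .
\end{gathered}
\ee
Rotating to the charged lepton mass basis we obtain
\be
\begin{aligned}
H_{e\mu}&=s_ec_e(h_{11}-h_{22})+c_e^2e^{i\varphi}h_{12}
-s_e^2e^{-i\varphi}h_{12}^*,\\
H_{e\tau}&=c_eh_{13}-s_ee^{-i\varphi}h_{23},\qquad
H_{\mu\tau}=s_eh_{13}+c_ee^{-i\varphi}h_{23},
\end{aligned}
\label{H}
\ee
and
\be
R(21/31)=\frac{|H_{e\mu}|^2}{|H_{e\tau}|^2},\qquad
R(21/32)=\frac{|H_{e\mu}|^2}{|H_{\mu\tau}|^2}.
\ee
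Together with eq.~(\ref{inv}), these express both ratios through low energy
quantities alone.

In \cite{CMMP} the Casas-Ibarra matrix \cite{CI} is real, which implies
$H=U\,{\rm diag}(m_i)\,U^\dagger$. This formula no longer holds in general.
Indeed, eq.~(\ref{drho}) gives
\be
{\rm Tr}\,H=m_2+2D=m_2+\sqrt{(m_1+m_3)^2+16m_2b_r^2}\,,
\ee
which exceeds $\sum m_i$ whenever $b_r\neq0$. The Casas-Ibarra matrix is then
complex, although it introduces no free parameter. The difference matters: in
row (R) the old formula would give $|H_{e\mu}|^2=10.1$ meV$^2$ instead of $5.3$
meV$^2$.

\subsection{Numerical Results}

As a check, we set $b=0$ and $s_e=0.0823$ and use the masses of \cite{CMMP}.
Equation (\ref{H}) then gives $|H_{e\mu}|^2=3.3$ meV$^2$, $R(21/31)=0.21$ and
$R(21/32)=7.3\times10^{-3}$. The values reported there for the two ratios are
$0.21$ and $7.4\times10^{-3}$.

The results for the measured $\theta_{13}$ are in Table~\ref{res}. For the same
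SUSY parameters and the same $M$, the rate of $\mu\to e+\gamma$ is larger than
in \cite{CMMP} by a factor between $1.6$ and $10$. The ratio $R(21/31)$ changes
by an order of magnitude over the allowed range of $\theta_{23}$, so that the
model correlates LFV decays with long baseline measurements. Comparison of the
second and last rows shows that the choice of $s_e$ changes the ratios by less
than $10\%$.

The MEG~II limit $BR(\mu\to e\gamma)<1.5\times10^{-13}$ \cite{MEG} implies, for
every row of the table,
\be
BR(\tau\to\mu\gamma)<2.4\times10^{-12},\qquad
BR(\tau\to e\gamma)<2.0\times10^{-13}.
\ee
These bounds hold for any SUSY spectrum for which eq.~(\ref{BR}) applies. An
observation of either $\tau$ decay at the $10^{-9}$ level would rule out this
scenario.

\section{Conclusions}

The small $\theta_{13}$ of the SUSY $SU(5)\times T'$ model \cite{CM07,CM09,CMMP}
is not a consequence of its symmetries. It results from omitting the
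antisymmetric contraction in eq.~(\ref{W}). With this term the lepton sector
agrees with the present oscillation data, and it needs no new field or symmetry.
The quark sector remains as in the original model.

The see-saw can still be solved exactly. The sum rule (\ref{SR}) is necessary
and sufficient for any complex value of the restored coupling, and
eq.~(\ref{inv}) reconstructs the Dirac mass matrix from the light neutrino
masses and mixing. For $\sin\delta\le0$ the sum rule has exactly one solution
with $\sum m_i<0.11$ eV. This solution is normally ordered and has no massless
neutrino. For $0.44\le s_{23}^2\le0.573$ the values in Table~\ref{res} span
$m_1\simeq(0.9-1.5)$ meV, $\meff\simeq(2.8-4.4)$ meV,
$R(21/31)\simeq0.14-1.4$ and $R(21/32)\simeq0.011-0.070$, and a measurement of
$\theta_{23}$ fixes all of them.

If the restored coupling is imaginary, three neutrino parameters suffice. The
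model then predicts $s_{12}^2=0.308$, $s_{23}^2=0.495$, $\delta=260^\circ$,
$m_1=0.93$ meV, $\meff=4.3$ meV, $R(21/31)=0.73$ and $R(21/32)=0.056$. The first
of these will be tested by JUNO, and the next two by DUNE and Hyper-Kamiokande.

\end{document}
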